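\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\def\BZ{\mathbb{Z}}
\def\fS{\mathfrak{S}}
\def\fT{\mathfrak{T}}
\def\fU{\mathfrak{U}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sS{\mathsf{S}}
\def\sT{\mathsf{T}}
\def\Hom{\operatorname{Hom}}
\def\HH{\operatorname{H}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Notation}[Lemma]{Notation}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Cluster tilting in type A infinity via cohomology]{Cluster tilting
  in Dynkin type A infinity via cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This paper gives a short proof of the theorems of Holm and J\o rgensen
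  on higher cluster tilting in the algebraic triangulated category
  generated by a $(d+1)$-spherical object.

  Their theorems classify the (weakly) $d$-cluster tilting subcategories
  and count mutations.  An indecomposable object has $d$ mutations in a
  $d$-cluster tilting subcategory, while in a weakly $d$-cluster tilting
  subcategory the possible numbers are $0, \ldots, d$.

  We deduce the classification from one exact sequence of cohomology
  groups, without Auslander--Reiten theory or Serre duality.  The
  mutation theorems follow from one count, which gives the exact number
  of mutations in every case.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

This paper gives a simpler proof of the main results of Holm and
J\o rgensen \cite{HJ2}, who discovered that functorial finiteness has a
strong effect on mutation in higher cluster tilting theory.

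We begin with the terminology, which goes back to Iyama \cite{I}.  A
subcategory $\sT$ of a triangulated category with suspension $\Sigma$ is
{\em weakly $d$-cluster tilting} if
\begin{align*}
  \sT & = \{\, x \mid \Hom( \sT , \Sigma^{\ell} x ) = 0
          \mbox{ for } 1 \leq \ell \leq d \,\} \\
      & = \{\, x \mid \Hom( x , \Sigma^{\ell} \sT ) = 0
          \mbox{ for } 1 \leq \ell \leq d \,\}.
\end{align*}
It is {\em $d$-cluster tilting} if, in addition, every object has a left-
and a right-$\sT$-approximation; see Section \ref{sec:approximations}.

A {\em mutation} of $\sT$ at an indecomposable $t \in \sT$ is a
subcategory of the same kind obtained by exchanging $t$ for an
indecomposable $t^* \not\cong t$.  The general theory of mutation is
developed in \cite[sec.\ 5]{IY}.

\begin{Definition}
\label{def:blanket}
Fix an algebraically closed field $k$ and an integer $d \geq 1$.  We
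denote by $\sC$ an idempotent complete, algebraic, $k$-linear
triangulated category with a classical generator $s$ which is
$(d+1)$-spherical.  The last condition means that
$\sC( s , \Sigma^{\ell} s )$ is one-dimensional for
$\ell \in \{ 0 , d+1 \}$ and zero for all other $\ell$.
\end{Definition}

The following are the mutation theorems of \cite{HJ2}, with the original
lettering.

{\bf Theorem A. }
{\em
A $d$-cluster tilting subcategory of $\sC$ has exactly $d$ mutations at
each of its indecomposable objects.
}

{\bf Theorem B. }
{\em
For each $\ell \in \{ 0 , \ldots , d-1 \}$, some weakly $d$-cluster
tilting subcategory of $\sC$ has exactly $\ell$ mutations at one of its
indecomposable objects.
}

{\bf Theorem C. }
{\em
A weakly $d$-cluster tilting subcategory of $\sC$ has no more than $d$
mutations at each of its indecomposable objects.
}

They rest on two classification theorems from the same paper, which we
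also prove.  A subcategory $\sT$ of $\sC$ is encoded by a set $\fT$ of
arcs between integers; see Definition \ref{def:arcs} and Construction
\ref{con:coordinates}.

{\bf Theorem D. }
{\em
Under $\sT \mapsto \fT$, the weakly $d$-cluster tilting subcategories of
$\sC$ correspond bijectively to the $(d+2)$-angulations of the
$\infty$-gon.
}

{\bf Theorem E. }
{\em
Under $\sT \mapsto \fT$, the $d$-cluster tilting subcategories of $\sC$
correspond bijectively to those $(d+2)$-angulations of the $\infty$-gon
which are locally finite or have a fountain.
}

There are two simplifications.  The first concerns Theorems D and E.  The
proofs in \cite{HJ2} use the Auslander--Reiten quiver, the regions of it
where $\Hom$ is non-zero, and factorisation rules derived from mesh
relations and Serre duality.  We replace all this by the exact sequence
\eqref{equ:main}.  It shows that a long arc with endpoint $p$ sees a
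morphism $f$ only through the linear map $\HH^p( f )$, so questions about
approximations become questions about surjectivity on cohomology.

The second concerns Theorems A, B, and C.  In \cite{HJ2} one first proves
existence results for fountains and overarcs, and then treats two cases
separately, one of them by quoting the mutation rule for finite polygons.
We erase an arc and count the vertices of the region which opens up.  The
count covers both cases and needs none of these preliminaries.  It also
gives the exact number of mutations: this is either $d$ or the remainder
of $q-p-1$ modulo $d$, where $p$ is the left-fountain and $q$ the
right-fountain (Proposition \ref{pro:count}).

Let us record what is taken from earlier work.  The only results about
$\sC$ which we quote are its standard model and the list of its
indecomposable objects, stated in Remark \ref{rmk:model}.  Both also
underlie \cite{HJ2}.  The sequence \eqref{equ:main} was used in
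\cite[sec.\ 2]{HJY} to compute dimensions; we make use of its naturality
as well.  For $d = 1$, the idea that long arcs converge to an object
outside $\sC$ appears in \cite{F}, and shifts of the free module are
viewed as infinite arcs in \cite{ACFGS}.  The fountain criterion in
Proposition \ref{pro:right}, and the strategy of building an
approximation from finitely many families of arcs, come from \cite{HJ1},
\cite{Ng}, and \cite{HJ2}; see \cite{CSP} for spherical objects of other
dimensions.  The step along a longest arc in Lemma \ref{lem:neighbours}
is that of \cite[constr.\ 3.1]{HJ2}, used there for an argument due to
Bleak.  In the absence of an overarc, our vertex set $V$ occurs in the
proof of \cite[lem.\ 3.6]{HJ2}.  The example for Theorem B is also from
\cite{HJ2}.

Theorem D is proved in Section \ref{sec:arcs} and Theorem E in Section
\ref{sec:approximations}.  Section \ref{sec:combinatorics} contains the
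count, and Section \ref{sec:proofs} deduces Theorems A, B, and C.

\begin{Notation}
Subcategories are assumed to be full and closed under isomorphisms,
finite direct sums, and direct summands.  Isomorphic indecomposable
objects are identified.  ``Almost all'' means ``all but finitely many''.
Numbered references to \cite{HJ2}, \cite{HJY}, and \cite{KYZ} follow the
arXiv versions.
\end{Notation}

\section{The arc picture of $\sC$}
\label{sec:arcs}

\begin{Remark}
\label{rmk:model}
Let $A = k[X]$ be the DG algebra with zero differential and $X$ in
cohomological degree $-d$.  We use the following two facts.
\begin{enumerate}

  \item  $\sC$ is triangle equivalent to the full subcategory of
  $\sD( A )$ of DG modules with finite dimensional total cohomology
  \cite[thm.\ 2.1 and the subsequent discussion]{KYZ}.  We identify
  $\sC$ with this subcategory.

\smallskip

  \item  Each object of $\sC$ is a finite direct sum of indecomposable
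  objects, and these are precisely the shifts of $A/( X^n )$ for
  $n \geq 1$ \cite[rmk.\ 1.1 and prop.\ 1.7]{HJY}.

\end{enumerate}
\end{Remark}

\begin{Definition}
\label{def:arcs}
An {\em arc} (called a $d$-admissible arc in \cite{HJ2}) is a pair of
integers $( a,b )$ whose {\em length} $b-a$ is $nd+1$ for some
$n \geq 1$.  It {\em covers} the integers $v$ with $a < v < b$.

Arcs $( a,b )$ and $( c,e )$ {\em cross} if $a < c < b < e$ or
$c < a < e < b$.  If we view arcs as open real intervals, then two arcs
fail to cross exactly when they are disjoint or nested.  An {\em overarc}
of $x$ is an arc which strictly contains $x$.

A {\em $(d+2)$-angulation of the $\infty$-gon} is a set of arcs which is
maximal subject to no two of its members crossing.

An integer $p$ is a {\em left-fountain} of a set of arcs if infinitely
many members have the form $( a,p )$, a {\em right-fountain} if
infinitely many have the form $( p,b )$, and a {\em fountain} if both
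hold.  A set of arcs with neither left- nor right-fountains is
{\em locally finite}.
\end{Definition}

\begin{Construction}
\label{con:coordinates}
To the arc $( a,b )$ of length $nd+1$ we assign the object
$\Sigma^{-b} \big( A/( X^n ) \big)$.  Its cohomology is a cyclic graded
$k[X]$-module generated in degree $b$.  It is one-dimensional in the
degrees
\[
  b, \; b-d, \; \ldots, \; a+d+1
\]
and zero elsewhere, so it determines $( a,b )$.  By Remark
\ref{rmk:model}(ii), we can therefore identify arcs with indecomposable
objects, and subcategories $\sT$ with sets of arcs $\fT$.  These are the
coordinates of \cite[constr.\ 1.2]{HJ2}, in which
$\Sigma( a,b ) = ( a-1,b-1 )$.

For $x = ( a,b )$ as above, there is a distinguished triangle
\[
  \Sigma^{-a-1} A \longrightarrow \Sigma^{-b} A \longrightarrow x
  \longrightarrow \Sigma^{-a} A
\]
whose first morphism is multiplication by $X^n$.  Since
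$\Hom_{\sD( A )}( \Sigma^{-i} A , y ) = \HH^i( y )$, it gives an exact
sequence
\begin{equation}
\label{equ:main}
  \HH^{b-1}( y ) \xrightarrow{\pm X^n} \HH^{a}( y )
  \longrightarrow \sC( x,y ) \longrightarrow
  \HH^{b}( y ) \xrightarrow{\pm X^n} \HH^{a+1}( y )
\end{equation}
which is natural in $y \in \sC$.  The map
$\sC( x,y ) \rightarrow \HH^b( y )$ evaluates a morphism on the generator
of $\HH^*( x )$.
\end{Construction}

\begin{Proposition}
\label{pro:crossing}
Arcs $x$ and $y$ cross if and only if
$\bigoplus_{\ell=1}^d \sC( x , \Sigma^{\ell} y ) \neq 0$.
\end{Proposition}

\begin{proof}
Write $x = ( a,b )$ and $y = ( c,e )$, and set
\[
  W_i = \HH^{i+1}( y ) \oplus \cdots \oplus \HH^{i+d}( y ).
\]
Exactly one $j \in \{ i+1 , \ldots , i+d \}$ satisfies
$j \equiv e \equiv c+1 \pmod d$.  We have $\HH^j( y ) \neq 0$ if and only
if $c+1 < j \leq e$, which is equivalent to $c < i < e$.  So $W_i$ is
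one-dimensional if $y$ covers $i$, and is zero otherwise.

Adding up the sequences \eqref{equ:main} for
$\Sigma y , \ldots , \Sigma^d y$ gives an exact sequence
\[
  W_{b-1} \longrightarrow W_a \longrightarrow
  \bigoplus_{\ell=1}^d \sC( x , \Sigma^{\ell} y )
  \longrightarrow W_b \longrightarrow W_{a+1}.
\]
As $\HH^*( y )$ is cyclic, each of the two outer maps is bijective when
its source and target are both non-zero.  Hence the middle term is
non-zero if and only if $y$ covers $a$ but not $b-1$, or covers $b$ but
not $a+1$.  The first alternative says $c < a < e < b$ and the second
says $a < c < b < e$.
\end{proof}

{\bf Proof of Theorem D. }
By Proposition \ref{pro:crossing} and additivity of $\Hom$, each of the
two equations defining weak $d$-cluster tilting says that an arc belongs
to $\fT$ if and only if it crosses no member of $\fT$.  This means that
$\fT$ is a $(d+2)$-angulation of the $\infty$-gon.
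\hfill $\Box$

\section{Left- and right-approximating subcategories}
\label{sec:approximations}

Let $\sS$ be a subcategory of $\sC$.  A {\em right-$\sS$-approximation}
of $z \in \sC$ is a morphism $\sigma : y \rightarrow z$ with $y \in \sS$
such that $\sC( x , \sigma )$ is surjective for all $x \in \sS$.  We call
$\sS$ {\em right-approximating} if every object has one.  It suffices to
consider indecomposable $x$ and $z$.  The left-hand notions are dual.

\begin{Lemma}
\label{lem:long}
Let $f : y \rightarrow z$ be a morphism in $\sC$ and let $p \in \BZ$.
For almost all arcs $x$ with endpoint $p$, the linear map $\sC( x,f )$ is
isomorphic to $\HH^p( f )$.
\end{Lemma}

\begin{proof}
The objects $y$ and $z$ have bounded cohomology.  If $x = ( a,p )$ with
$a \ll 0$, then $\HH^a$ and $\HH^{a+1}$ vanish on both, so the natural
map $\sC( x,- ) \rightarrow \HH^p$ in \eqref{equ:main} is bijective on
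both.  If $x = ( p,b )$ with $b \gg 0$, then $\HH^{b-1}$ and $\HH^b$
vanish on both, so the natural map $\HH^p \rightarrow \sC( x,- )$ is
bijective on both.
\end{proof}

\begin{Proposition}
\label{pro:right}
A subcategory $\sS$ is right-approximating if and only if every
right-fountain of its set of arcs $\fS$ is also a left-fountain.
\end{Proposition}

\begin{proof}
``Only if'':  Let $p$ be a right-fountain of $\fS$.  Take any arc
$z = ( c,p )$ and a right-$\sS$-approximation $\sigma : y \rightarrow z$.
Then $\sC( x , \sigma )$ is surjective for infinitely many arcs $x$ with
endpoint $p$, so $\HH^p( \sigma )$ is surjective by Lemma \ref{lem:long}.
Hence there is an indecomposable summand $( a,b ) \in \fS$ of $y$ whose
cohomology maps onto the generator of $\HH^*( z )$, and so onto all of
$\HH^*( z )$.  Both modules are cyclic.  Comparing the degrees of their
generators gives $b = p$, and comparing dimensions gives $a \leq c$.
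Since $c$ can be arbitrarily negative, $p$ is a left-fountain.

``If'':  Let $z$ be indecomposable and consider the finite set
$I = \{\, p \mid \HH^p( z ) \neq 0 \,\}$.  For each $p \in I$ which is a
left-fountain of $\fS$, choose $y_p = ( a,p ) \in \fS$ so long that
$\HH^{a+1}( z ) = 0$.  By \eqref{equ:main}, some morphism
$f_p : y_p \rightarrow z$ sends the generator of $\HH^*( y_p )$ to a
basis vector of $\HH^p( z )$.  Then $\HH^p( f_p )$ is surjective, so by
Lemma \ref{lem:long}, $\sC( x , f_p )$ is surjective for almost all arcs
$x$ with endpoint $p$.

By hypothesis, every other $p \in I$ is an endpoint of only finitely many
arcs in $\fS$.  If $x$ has no endpoint in $I$, then $\sC( x,z ) = 0$ by
\eqref{equ:main}.  So for almost all $x \in \fS$, every morphism
$x \rightarrow z$ is zero or factors through one of the $f_p$.  For each
of the remaining $x \in \fS$, choose a basis of $\sC( x,z )$; it is
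finite by \eqref{equ:main}.  These basis elements and the $f_p$ are the
components of a right-$\sS$-approximation of $z$.
\end{proof}

\begin{Proposition}
\label{pro:left}
A subcategory $\sS$ is left-approximating if and only if every
left-fountain of its set of arcs $\fS$ is also a right-fountain.
\end{Proposition}

\begin{proof}
The DG algebra $A$ is free on one generator, hence isomorphic to its
opposite.  So $\Hom_k( -,k )$ is a duality of $\sC$, and it exchanges
left- and right-approximations.  It negates cohomological degrees and
therefore sends $( a,b )$ to $( -b-d-1 , -a-d-1 )$.  This is a reflection
of the number line, so it exchanges left- and right-fountains.  Now apply
Proposition \ref{pro:right}.
\end{proof}

\begin{Remark}
\label{rmk:unique}
A set of pairwise non-crossing arcs has at most one right-fountain.
Indeed, two right-fountains $p < q$ would give members $( p,b )$ and
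$( q,e )$ with $q < b < e$, and these cross.  By symmetry, it has at most
one left-fountain.
\end{Remark}

{\bf Proof of Theorem E. }
By Theorem D and Propositions \ref{pro:right} and \ref{pro:left}, $\sT$
is $d$-cluster tilting if and only if $\fT$ is a $(d+2)$-angulation whose
set of left-fountains equals its set of right-fountains.  By Remark
\ref{rmk:unique}, these sets are equal exactly when both are empty or
$\fT$ has a fountain.
\hfill $\Box$

\section{Arc combinatorics}
\label{sec:combinatorics}

Throughout this section, $\fT$ is a $(d+2)$-angulation of the
$\infty$-gon and $t \in \fT$.  A {\em complement} is an arc which does
not belong to $\fT \setminus \{ t \}$ and crosses none of its members.
Since $\fT$ is maximal,
\begin{equation}
\label{equ:cross}
  \mbox{$t$ is a complement, and every other complement crosses $t$.}
\end{equation}

\begin{Construction}
\label{con:V}
If $t$ has an overarc in $\fT$, let $r$ be a shortest one, and let $J$
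consist of the endpoints of $r$ and the integers between them.  If not,
leave $r$ undefined and set $J = \BZ$.

Let $\fU$ consist of the arcs of $\fT$, other than $t$ and $r$, which
have both endpoints in $J$.  By the choice of $r$, none of them is an
overarc of $t$.  Set
\[
  V = \{\, v \in J \mid \mbox{no arc in $\fU$ covers $v$} \,\}.
\]
We list $V$ in increasing order as $( v_i )$, where $i$ runs through an
interval of $\BZ$.  Informally, $V$ is the vertex set of the region which
opens up when $t$ is erased; see Figure \ref{fig:V}.
\end{Construction}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
  \draw (-0.7,0) -- (9.7,0);
  \foreach \n in {0,...,9} {
    \draw (\n,-0.08) -- (\n,0.08);
    \node[below] at (\n,-0.1) {$\scriptstyle \n$};
  }
  \draw (0,0) arc (180:0:4.5 and 2.4);
  \draw[dashed] (1,0) arc (180:0:2.5 and 1.4);
  \draw (2,0) arc (180:0:1.5 and 0.7);
  \draw (6,0) arc (180:0:1.5 and 0.7);
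  \foreach \n in {0,1,2,5,6,9} { \fill (\n,0) circle (3pt); }
  \node at (4.5,2.7) {$r$};
  \node at (3.5,1.7) {$t$};
\end{tikzpicture}
\caption{An example with $d = 2$.  The dots form $V$, and the complements
  are $( 0,5 )$, $( 1,6 )$, and $( 2,9 )$.}
\label{fig:V}
\end{figure}

\begin{Lemma}
\label{lem:neighbours}
\begin{enumerate}

  \item  For neighbours $v_i < v_{i+1}$ in $V$, either
  $v_{i+1} = v_i + 1$ or $( v_i , v_{i+1} ) \in \fU$.  In particular,
  $v_j - v_i \equiv j - i \pmod d$ for all indices $i$, $j$.

\smallskip

  \item  If $J = \BZ$, then a largest element of $V$ is a right-fountain
  of $\fT$, and a smallest element of $V$ is a left-fountain of $\fT$.

\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $v \in V$ has $v+1 \in J$ and is not a right-fountain of
$\fU$.  Let $w \in J$ be the largest integer such that $w = v+1$ or
$( v,w ) \in \fU$.  We claim that $w$ is the next element of $V$.  No
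integer strictly between $v$ and $w$ lies in $V$.  If $( a,b ) \in \fU$
covered $w$, then $a \geq v$ because $v \in V$, and $a \neq v$ by the
choice of $w$.  Thus $v < a < w < b$, so $( v,w )$ would be an arc in
$\fU$ crossing $( a,b )$.  This is impossible, and the claim follows.

In (i), the claim applies to $v = v_i$, which is not a right-fountain of
$\fU$ since $v_{i+1}$ is not covered.  In (ii), a largest element has no
next element, so it must be a right-fountain.  The other half of (ii) is
symmetric.
\end{proof}

\begin{Lemma}
\label{lem:complements}
The complements are precisely the pairs $( v_i , v_j )$, other than $r$,
for which $j - i \in \{ d+1 , 2d+1 , \ldots \}$.
\end{Lemma}

\begin{proof}
Such a pair $x$ is an arc by Lemma \ref{lem:neighbours}(i).  It is not in
$\fU$ because it covers $v_{i+1}$, and it crosses no arc in $\fU$ because
its endpoints are in $V$.  Any remaining arc of $\fT \setminus \{ t \}$
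contains $r$ or is disjoint from $r$, so neither equals nor crosses $x$.
Hence $x$ is a complement.

Conversely, let $x$ be a complement.  Then $x$ and $t$ have the same
overarcs in $\fT \setminus \{ t \}$.  To see this, we may assume by
\eqref{equ:cross} that $x$ and $t$ cross.  An arc
$y \in \fT \setminus \{ t \}$ containing one of them meets the other
without crossing it.  It cannot be contained in the other, as $x$ and $t$
are not nested, so it contains both.

Thus $r$, if defined, is an overarc of $x$, and no arc in $\fU$ is.  An
arc covering an endpoint of $x$ either crosses $x$ or is an overarc of
$x$, so both endpoints lie in $V$.  Write $x = ( v_i , v_j )$.  Lemma
\ref{lem:neighbours}(i) gives $j - i \equiv 1 \pmod d$.  It also gives
$j - i \neq 1$, since $x$ is an arc which is not in $\fU$.
\end{proof}

\begin{Proposition}
\label{pro:count}
\begin{enumerate}

  \item  The $(d+2)$-angulations containing $\fT \setminus \{ t \}$ are
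  precisely the sets $( \fT \setminus \{ t \} ) \cup \{ x \}$ where $x$
  is a complement.

\smallskip

  \item  If $t$ has an overarc in $\fT$, then there are exactly $d$
  complements other than $t$.

\smallskip

  \item  If not, then $\fT$ has a left-fountain $p$ and a right-fountain
  $q > p$.  The number of complements other than $t$ is the remainder of
  $q-p-1$ on division by $d$.

\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:complements}, we can index $V$ so that
$t = ( v_0 , v_m )$ with $m \geq d+1$.  In fact $m = d+1$, for otherwise
$( v_0 , v_{d+1} )$ would be a complement strictly inside $t$, contrary
to \eqref{equ:cross}.  In particular, the cardinality $N$ of $V$ is at
least $d+2$.

Suppose $N \geq 2d+2$, where $N = \infty$ is allowed.  Then some pair
$( v_i , v_{i+2d+1} )$ is an overarc of $t$.  It is not a complement by
\eqref{equ:cross}, so Lemma \ref{lem:complements} forces it to be $r$.
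Hence $r$ is defined and $N = 2d+2$.  Conversely, if $r$ is defined, then
it joins the first and last elements of $V$.  So $N-1 \equiv 1 \pmod d$
and $N-1 > d+1$, whence $N \geq 2d+2$.  We have shown that
\[
  N = 2d+2 \;\mbox{ if $t$ has an overarc in $\fT$,}
  \qquad
  d+2 \leq N \leq 2d+1 \;\mbox{ if not.}
\]
In both cases, Lemma \ref{lem:complements} now says that the complements
are the $N-d-1$ pairs $( v_i , v_{i+d+1} )$.  Any two of them cross,
because their first indices differ by at most $N-d-2 \leq d$.  This
proves (i).

There are $N-d-2$ complements other than $t$, which proves (ii).  In
(iii), Lemma \ref{lem:neighbours} shows that $p = \min V$ is a
left-fountain, that $q = \max V$ is a right-fountain, and that
$q - p \equiv N-1 \pmod d$.  So $N-d-2$ is congruent to $q-p-1$, and it
lies between $0$ and $d-1$.
\end{proof}

\section{Proofs of Theorems A, B, and C}
\label{sec:proofs}

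By Theorem D and Proposition \ref{pro:count}(i), the mutations of a
weakly $d$-cluster tilting subcategory at $t$ correspond bijectively to
the complements other than $t$.

{\bf Proof of Theorem A. }
By Theorem E and Remark \ref{rmk:unique}, the set $\fT$ cannot have a
left-fountain and a right-fountain which are distinct.  This excludes
case (iii) of Proposition \ref{pro:count}, so there are $d$ complements
other than $t$.  Exchanging one arc does not affect left- or
right-fountains, so all $d$ resulting subcategories are $d$-cluster
tilting by Theorem E.
\hfill $\Box$

{\bf Proof of Theorem B. }
Set $q = d+1+\ell$.  No two of the arcs
\[
  t = ( 0 , d+1 ), \qquad ( -nd-1 , 0 ), \qquad ( q , q+nd+1 )
  \qquad ( n \geq 1 )
\]
cross, so by Zorn's lemma they are contained in a $(d+2)$-angulation
$\fT$.  Its left-fountain is $0$ and its right-fountain is $q$, so no arc
of $\fT$ covers $0$ or $q$.  An overarc of $t$ in $\fT$ would therefore
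have length at most $q \leq 2d$.  But every overarc of $t$ has length at
least $2d+1$.  Hence Proposition \ref{pro:count}(iii) applies, and the
number of mutations at $t$ is the remainder of $q-1 = d+\ell$ on division
by $d$, which is $\ell$.
\hfill $\Box$

{\bf Proof of Theorem C. }
The number of mutations is $d$ in case (ii) of Proposition
\ref{pro:count} and at most $d-1$ in case (iii).
\hfill $\Box$

\end{document}
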